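# A short proof of the fault-tolerant *ST*-diameter reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilò, Choudhary, Cohen, Friedrich, Krogmann and Schirneck showed that a distance sensitivity oracle of stretch $\sigma$ yields a fault-tolerant $ST$-diameter oracle of stretch $1+3\sigma$. They give two data structures, which trade space against query time. We prove all parts of their theorem with one construction: a breadth-first search in a binary tree, which stops within $2f+1$ steps by the pigeonhole principle. The proof uses no outside result except Dijkstra's algorithm. It also gives better bounds. For a constant number of failures, the extra space drops from $O(n^{3/2}\sqrt{\log n})$ to $O(n)$.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges and positive edge weights. Let $S,T\subseteq V$ be non-empty, and let $f\ge1$ be an integer. Throughout, $F\subseteq E$ is a set of at most $f$ *failed* edges, and $V(F)$ is the set of their endpoints. Write $d$ for distance in $G$ and $d_F$ for distance in $G-F$. Put

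$$
\Delta=\max_{s\in S,\,t\in T}d(s,t),\qquad
\Delta_F=\max_{s\in S,\,t\in T}d_F(s,t),\qquad
M=\max(|S|,|T|).
$$

A *distance sensitivity oracle* ($f$-DSO) of stretch $\sigma\ge 1$ answers a query $(x,y,F)$ with a value $\mathcal D(x,y,F)$ satisfying

$$
d_F(x,y)\le \mathcal D(x,y,F)\le\sigma\, d_F(x,y).
$$

A *fault-tolerant $ST$-diameter oracle* of stretch $\rho$ answers a query $F$ with a value between $\Delta_F$ and $\rho\Delta_F$.

We are given an $f$-DSO for $G$, together with its stretch $\sigma$. It has space $\mathtt S$, query time $\mathtt Q\ge1$ and preprocessing time $\mathtt P$. As usual, space is counted in words and arithmetic on distances takes constant time.

### Previous results

Fault-tolerant diameter oracles were introduced by Henzinger, Lincoln, Neumann and Vassilevska Williams [3]. The $ST$ version is due to Bilò et al., whose main theorem, in its 2026 journal form, is the following.

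**Theorem A** ([2, Theorem 1]). *There are fault-tolerant $ST$-diameter oracles with stretch $1+3\sigma$, preprocessing time $\mathtt P+\widetilde O(mn+n|S||T|)$, and the following bounds.*

| Condition | Space | Query time |
|---|---|---|
| none | $\mathtt S+O(n^2)$ | $O(f^2(\log f+\mathtt Q))$ |
| $f\le\log_2 n$ | $\mathtt S+O(2^{f/2}n^{3/2}\sqrt{\log n})$ | $O(f^2(2^f+\mathtt Q))$ |
| $f\le\log_2 n$ and $M\le2^{f-1}$ | $\mathtt S+O(M^{1/2}n^{3/2}\sqrt{\log n})$ | $O(f^2(M+\mathtt Q))$ |

We know of no simpler proof than the one in [2], and of no better bounds for this reduction. The recent improvements of Hiken, Kirkpatrick, Nogler and Vassilevska Williams [4] concern the ordinary diameter and eccentricities under a single failure.

The proof in [2] decides exactly whether the root of a shortest-path tree can still reach a marked vertex within that tree. It first makes shortest paths unique by perturbation. The first row of the table then uses subtree counts and a procedure that removes nested failures. The other rows use a second data structure. That structure combines Petruschka's fault-equivalent lowest common ancestors [5], deterministic hitting sets for long paths [1], shortest-path trees at the hitting vertices, constant-time lowest common ancestor queries, and deterministic dictionaries.

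### What is new

**Theorem 1.** *For every $f\ge1$ there is a fault-tolerant $ST$-diameter oracle with*

- *stretch $1+3\sigma$,*
- *space $\mathtt S+O(n\min(2^f,M))$,*
- *query time $O(f^2\mathtt Q)$, and*
- *preprocessing time $\mathtt P+\widetilde O(mn)$.*

*The reduction is deterministic and uses only the given DSO for $G$, as a black box.*

Theorem 1 implies all of Theorem A. The time bounds are immediate. For the space, let $K=\min(2^f,M)$. Since $K\le n$, we have $nK\le K^{1/2}n^{3/2}$, which is at most each of $n^2$, $2^{f/2}n^{3/2}$ and $M^{1/2}n^{3/2}$.

The new idea is that we never need to know whether a path contains a failed edge. We only ask the DSO whether the two ends of the path are still close. If they are, the detour serves as well as the path. If they are not, the path contains a failed edge, and this can happen for at most $f$ edge-disjoint paths. As a result, none of the tools listed above is needed.

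Two ideas are borrowed. Routing through endpoints of failed edges, and paying for the rest of the route with $\Delta$, comes from [2]. Splitting a tree at its first branching vertex and counting failures in disjoint branches underlies the $2^{f-1}$ bound of [5]. We use no result from either paper.

## 2. Finding a nearby leaf

A *leaf* of a rooted tree is a vertex without children. In particular, a one-vertex tree has one leaf.

**Lemma 2.** *Let $R$ be a tree in $G$ with root $u$ and $\ell$ leaves, whose root-to-leaf paths are shortest paths of $G$. In $O(n)$ time one can build a structure of size $O(\min(2^f,\ell))$ that supports the following search. Given $F$, it takes $O(f\mathtt Q)$ time and returns either a leaf of $R$ or nothing, and:*

*(a) any returned leaf $x$ satisfies $d_F(u,x)\le\sigma\, d(u,x)$;*

*(b) if some root-to-leaf path of $R$ avoids $F$, then a leaf is returned.*

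**Proof.** We split $R$ recursively into rooted subtrees called *pieces*, starting with $R$ itself. A piece with only one leaf is not split. In any other piece $P$, walk down from its root $a$ to the first vertex $b$ that has at least two children in $P$. Call the path from $a$ to $b$ the *stem* of $P$; possibly $a=b$. Split the rest of $P$ into two pieces rooted at $b$, called the *parts* of $P$. One part is the branch through the first child of $b$ in $P$, and the other is the union of the remaining branches.

The two parts are edge-disjoint, and their leaves partition the leaves of $P$. Hence the pieces form a binary tree $\mathcal B$ with $2\ell-1$ nodes, and two pieces are edge-disjoint unless one is an ancestor of the other in $\mathcal B$.

For each piece, record its root $a$, one of its leaves $x$, and $d(a,x)$. If the piece is split, also record $b$, $d(a,b)$ and pointers to its parts.

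**The search.** Say that a pair $(y,z)$ *passes* if

$$
\mathcal D(y,z,F)\le\sigma\, d(y,z).
$$

If some shortest $y$–$z$ path of $G$ avoids $F$, then $(y,z)$ passes. If $(y,z)$ passes, then $d_F(y,z)\le\sigma\,d(y,z)$.

Start with a first-in-first-out queue containing only $R$. While the queue is non-empty, remove its first piece and *visit* it as follows.

1. If $(a,x)$ passes, stop and return $x$.
2. Otherwise, if the piece has parts and $(a,b)$ passes, append both parts to the queue.

If the queue runs empty, return nothing.

**Proof of (a).** A returned leaf $x$ is joined to $u$ by a chain of passing pairs. These pairs cut the $u$–$x$ path of $R$, a shortest path, into consecutive segments. Summing over the segments gives $d_F(u,x)\le\sigma\,d(u,x)$.

**Proof of (b).** Call a piece *open* if one of its root-to-leaf paths avoids $F$. By assumption, $R$ is open. Suppose an open piece is visited and step 1 does not return. Then the piece has more than one leaf, its stem avoids $F$, and one of its parts is open. Step 2 appends that part. So the queue cannot run empty, and since $\mathcal B$ is finite, the search returns a leaf.

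**At most $2f+1$ pieces are visited.** Suppose the search visits $2f+1$ pieces without returning a leaf. Siblings are visited consecutively and after their parent, so these pieces are $R$ and $f$ pairs of siblings. They form a subtree of $\mathcal B$ with $f+1$ childless nodes, and these $f+1$ pieces are pairwise edge-disjoint. Each of them contains a failed edge, because its pair $(a,x)$ did not pass. This contradicts $|F|\le f$. The search therefore takes $O(f\mathtt Q)$ time.

**Space.** A piece at depth $k\ge1$ of $\mathcal B$ is visited only after $R$ and at least $k-1$ pairs of siblings. Its position in the visiting order is thus at least $2k$. So, whatever $F$ is, no piece of depth greater than $f$ is visited. We discard those pieces, which does not change the outcome of any search. At most $\min(2^{f+1}-1,\,2\ell-1)$ constant-size records remain.

**Construction time.** Represent a piece by its root and a range in that root's list of children. A split then takes constant time once the stem has been walked. The stems and the unsplit pieces are pairwise edge-disjoint, so walking all of them takes $O(n)$ time. A split piece copies its leaf $x$ from one of its parts. Each recorded distance is a difference of two distances from $u$ in $R$. ∎

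## 3. Proof of Theorem 1

If $S\cup T$ is not contained in one component of $G$, the answer is always $\infty$. Otherwise we may ignore the other components, so assume that $G$ is connected.

**Preprocessing.** Build the DSO. Run Dijkstra's algorithm from every vertex $u$, breaking ties arbitrarily, to obtain a shortest-path tree $\tau_u$. This also gives $\Delta$, which we store.

For $X\in\{S,T\}$, let $R(u,X)$ be the union of all paths in $\tau_u$ that start at $u$, have length at most $\Delta$, and meet $X$ exactly in their last vertex. If there is such a path, then $R(u,X)$ is a tree rooted at $u$. Its leaves are the last vertices of these paths, so they lie in $X$ and are within distance $\Delta$ of $u$. Store the structure of Lemma 2 for each non-empty $R(u,X)$. A search in an empty $R(u,X)$ returns nothing.

There are at most $2n$ trees, each with at most $M$ leaves. So the space is $\mathtt S+O(n\min(2^f,M))$. The preprocessing time is $\mathtt P+O(mn+n^2\log n)=\mathtt P+\widetilde O(mn)$.

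**Query.** For every $u\in V(F)$, search $R(u,S)$ and $R(u,T)$. Let $S'\subseteq S$ and $T'\subseteq T$ be the respective sets of returned leaves. Output

$$
\widehat\Delta=(1+2\sigma)\Delta+\max_{s'\in S',\,t'\in T'}\mathcal D(s',t',F),
$$

where an empty maximum is $0$. There are at most $4f$ searches and $4f^2$ further DSO calls, so the query time is $O(f^2\mathtt Q)$.

**Upper bound.** We have $\Delta\le\Delta_F$. The maximum is at most $\sigma\Delta_F$, because $S'\subseteq S$ and $T'\subseteq T$. Hence $\widehat\Delta\le(1+3\sigma)\Delta_F$.

**Lower bound.** Fix $s\in S$, $t\in T$ and a shortest $s$–$t$ path in $G$. We show that $d_F(s,t)\le\widehat\Delta$. If the path avoids $F$, then $d_F(s,t)\le\Delta\le\widehat\Delta$.

Otherwise the path contains a vertex $z\in V(F)$. Let $u$ and $v$ be vertices of $V(F)$ nearest in $G$ to $s$ and to $t$, respectively. Then

$$
d(s,u)+d(v,t)\le d(s,z)+d(z,t)=d(s,t)\le\Delta. \tag{1}
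$$

Every shortest $s$–$u$ path avoids $F$, since a failed edge on it would have an endpoint strictly nearer to $s$ than $u$ is. In particular, $d_F(s,u)=d(s,u)$, and the $u$–$s$ path in $\tau_u$ avoids $F$. By (1), that path has length at most $\Delta$. Its initial segment up to the first vertex of $S$ is therefore a root-to-leaf path of $R(u,S)$ that avoids $F$. By Lemma 2, the search in $R(u,S)$ returns some $s'\in S'$ with $d_F(u,s')\le\sigma\Delta$.

Symmetrically, $d_F(v,t)=d(v,t)$, and some $t'\in T'$ satisfies $d_F(t',v)\le\sigma\Delta$. The triangle inequality in $G-F$ along $s,u,s',t',v,t$, together with (1), gives

$$
d_F(s,t)\le d(s,u)+\sigma\Delta+\mathcal D(s',t',F)+\sigma\Delta+d(v,t)\le\widehat\Delta .
$$

Thus $\Delta_F\le\widehat\Delta$. This proves Theorem 1, and with it Theorem A. ∎
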